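# Stability of Localized Models of Kuramoto–Sivashinsky Dynamics via Fixed-Scale Multiresolution

Claude

*Autonomous unpublished manuscript*

*We prove that the variational-wavelet reduction of the Kuramoto–Sivashinsky equation with period $L$ is solvable and stays bounded, for all data and all time steps, with only $O(L)$ localized modes. This order is optimal, whereas the known gauge-function arguments need order $L^{4/3}$ modes. The proof uses a convex Lyapunov functional whose nonquadratic part involves only wavenumbers up to 75.*

We study how many localized modes a variational model of weak turbulence must keep in order to remain bounded. Fedorova and Zeitlin [1] expanded nonlinear waves in products of time and space wavelets and reduced the evolution to algebraic equations for the coefficients. They illustrated the method numerically. They did not prove that these equations have solutions, that the solutions stay bounded, or how many modes are required. We answer these questions for the Kuramoto–Sivashinsky (KS) equation

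$$\Psi_t=-\Psi_{xxxx}-\gamma\Psi_{xxx}-\Psi_{xx}-\Psi\Psi_x,\qquad x\in\mathbf R/L\mathbf Z,\quad L\ge1,\quad \int_0^L\Psi\,dx=0. \tag{1}$$

The classical case is $\gamma=0$. (In [1] a third derivative is printed in place of the fourth. We read this as a misprint, since that equation is ill posed.)

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the $L^2$ product and norm over one period, and let $\|\cdot\|_q$ be the $L^q$ norm. The zero-mean primitive is denoted by $\partial^{-1}$. For a zero-mean $u\in H^2$ we write $X=\|u_x\|$ and $Y=\|u_{xx}\|$. The spatial part of (1) has the weak form

$$Q(u,\chi)=(uu_x,\chi)+(u_{xx},\chi_{xx}-\gamma\chi_x+\chi),\qquad Q(u,u)=Y^2-X^2. \tag{2}$$

Let $V$ be a finite-dimensional space of real zero-mean periodic $H^2$ functions, with basis $B_k$ and $L^2$-orthogonal projector $P$. Let $A_n$ be the indicator of $(t_{n-1},t_n]$, where $t_0=0$ and $\delta_n=t_n-t_{n-1}>0$. On a dyadic grid the $A_n$ span a Haar space. The ansatz is

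$$\Psi^V(t,x)=\sum_{n,k}a_{nk}A_n(t)B_k(x),\qquad u^n=\sum_k a_{nk}B_k. \tag{3}$$

We test (1) with $A_nB_k$ and assign each jump in time to the interval that follows it. This gives $\dim V$ quadratic equations per interval, namely the backward Euler–Galerkin system

$$(u^n-u^{n-1},\chi)+\delta_nQ(u^n,\chi)=0\qquad(\chi\in V). \tag{4}$$

We also treat its continuous-time version,

$$(u_t,\chi)+Q(u,\chi)=0\qquad(\chi\in V). \tag{5}$$

Error estimates for such methods on finite time intervals are classical [2]. Boundedness for all time is more delicate, and some consistent schemes even blow up [3]. The positive results known to us, such as [3], [4], use the gauge function method of [5]–[7] and require the scheme to resolve the gauge function. The best gauge functions contain wavenumbers of order $L^{2/5}$ [6] or $L^{1/3}$ [8]. That route therefore needs order $L^{4/3}$ modes and gives an absorbing ball of radius $O(L^{3/2})$.

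For the undiscretized equation, the coercivity of the Burgers term gives more [9]–[11]. Ingimarson, Kukavica and Xu [12] recently obtained the radius $O(L^{5/6})$ and a mean dissipation bound independent of $L$. Their corrected energy involves all wavenumbers, so its gradient is not a test function in (4) or (5). Indeed, their absorption in a time independent of the data is false for (5), where the energy decays at most exponentially. Like them, we correct the energy by a functional of the smoothed slope. Our functional is different, and its gradient is bounded and band-limited, uniformly in $u$ and $L$.

Let $T_K$ be the space of real zero-mean trigonometric polynomials of period $L$ with wavenumbers $|k|\le K$. We call $V$ *admissible with constant $b$* if every $\phi\in T_{75}$ satisfies

$$\|\partial^{-1}(\phi-P\phi)\|_\infty\le10^{-5}L^{-1/2}\|\phi\|_\infty,\qquad \|(P\phi)_{xx}\|\le bL^{1/2}\|\phi\|_\infty. \tag{6}$$

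**Theorem 1.** *Let $V$ be admissible with constant $b$. For every $u^0\in V$ and all steps $\delta_n>0$, system (4) has a solution. Every solution satisfies*

$$\|u^n\|^2\le4\|u^0\|^2\prod_{m=1}^n\Big(1+\frac{\delta_m}{4L}\Big)^{-1}+CL^2, \tag{7}$$

$$\sum_{m=1}^n\Big(\delta_m\|u^m_{xx}\|^2+\|u^m-u^{m-1}\|^2\Big)\le C\big(\|u^0\|^2+L+Lt_n\big), \tag{8}$$

*where $C$ depends only on $b$ and $\gamma$. The solutions of (5) are global and obey the same bounds, with $e^{-t/(4L)}$ in place of the product and $\int_0^t\|u_{xx}\|^2$ in place of the sum.*

*If $V\supset T_{75}$, the space in (4) may be changed arbitrarily from step to step, as long as it contains $T_{75}$.*

For a scaling function $\theta$ and a mesh $h=L/N$, let $V_N$ be the zero-mean part of the span of the periodized translates $\theta(x/h-j)$. Its dimension is $N-1$. We use the standard facts about Meyer, spline and Daubechies scaling functions from [13].

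**Theorem 2.** *The following spaces are admissible, with $b$ independent of $L$ and $N$.*

*(a) Every $V\supset T_{75}$. This includes the Meyer space $V_N$ with $N\ge36L$, enriched by any finite set of finer wavelets.*

*(b) The spline space $V_N$ of order $r$ (degree $r-1$), if $N\ge75L$ and $r\ge8+\ln L$. Here $b$ is also independent of $r$.*

*(c) The space $V_N$ with $N\ge C_\theta L^{1+1/(2r+2)}$, for a fixed orthonormal scaling function $\theta$ that reproduces polynomials of degree less than $r$, where $r\ge3$. We assume that $\theta,\theta',\theta''$ are bounded and decay exponentially. This covers the $C^2$ Daubechies functions and the splines of fixed order $r\ge3$.*

*Conversely:*

*(d) For Meyer spaces and spline spaces of order $r\ge3$ with $N\le L/5$, every nonzero solution of (5) is unbounded. For $V=T_K$ with $0<K<2$, system (5) has unbounded solutions for all large $L$.*

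Thus the required number of Fourier or Meyer modes is exactly of order $L$. The same order is attained by B-splines with supports of length $O(1+\ln L)$. Even quadratic splines need only $O(L^{9/8})$ modes.

The idea of the proof is as follows. For the Burgers equation, the slope $v=u_x$ obeys $v_t+(uv)_x=0$, so formally $\frac{d}{dt}\int v\ln|v|=-\int v^2$. This matches the destabilizing term $X^2$ in (2). We smooth this entropy in such a way that the errors are of size $XY/K$, with no cubic terms.

Fix $K>0$. Let $p$ have unit norm in $L^2(\mathbf R)$, with Fourier transform a positive multiple of $\cos(\pi k/K)$ for $|k|\le K/2$ and zero elsewhere. Then $g=p^2$, which is Bohman's kernel [14], is an even probability density with $\hat g$ supported in $[-K,K]$. By Plancherel's identity its variance is $\sigma^2$, where $\sigma=\pi/K$.

We write $\tilde u=g*u$. This smoothing contracts every $L^q$ norm. We also use Bernstein's inequality: $\|\zeta_x\|_q\le\kappa\|\zeta\|_q$ for $1\le q\le\infty$, whenever $\zeta$ has wavenumbers at most $\kappa$.

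As in [15] and [12], we introduce the local variance

$$\tau=\tfrac12\big(g*u^2-\tilde u^2\big)=\tfrac14\iint\big(u(x-y)-u(x-z)\big)^2g(y)g(z)\,dy\,dz. \tag{9}$$

It has wavenumbers at most $2K$, and $g*(uu_x)=\tilde u\tilde u_x+\tau_x$. Moreover,

$$0\le\tau\le\tfrac{\sigma}{2}X^2,\qquad \|\tau_x\|_1\le\sigma^2XY,\qquad \|\tilde u_x\|^2\ge X^2-\sigma XY. \tag{10}$$

The first bound follows from $|u(x-y)-u(x-z)|^2\le|y-z|X^2$ and $\iint|y-z|^2g(y)g(z)\,dy\,dz=2\sigma^2$. For the second, differentiate (9) and note that the increments of $u$ and $u_x$ have $L^2$ norms at most $|y-z|X$ and $|y-z|Y$. For the third, $\hat g(k)\ge1-\sigma^2k^2/2$ gives
$$1-\hat g(k)^2\le\min(1,\sigma^2k^2)\le\sigma|k|,$$
and we apply Parseval's identity and the Cauchy–Schwarz inequality.

For $M>0$ define

$$w=\tilde u_x,\qquad w_j=(4K)^{-j}\partial_x^jw,\qquad \rho^2=M^2+\sum_{j\ge0}w_j^2,\qquad F(u)=\int_0^Lw\ln\frac{\rho}{M}\,dx. \tag{11}$$

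Since $\|w_j\|_\infty\le4^{-j}\|w\|_\infty$, the series and its derivatives converge uniformly. Thus $F$ is a smooth function of finitely many Fourier coefficients of $u$.

**Lemma 1.** *The $L^2$ gradient $f(u)$ of $F$ belongs to $T_K$. It satisfies $\|f(u)\|_\infty\le7K$ and*

$$(uu_x,f(u))\ge X^2-\frac{73}{K}XY-M^2L. \tag{12}$$

*Furthermore $F(0)=0$, $f(0)=0$, and $|D^2F(u)[\chi,\chi]|\le\frac{8K^2}{5M}\|\chi\|^2$.*

*Proof.* Differentiating (11) and integrating the logarithmic term by parts gives $DF(u)\chi=\ell(\tilde\chi)$, where

$$\ell(\zeta)=\int_0^L\Big(-\frac{\rho_x}{\rho}\,\zeta+\frac{w}{\rho^2}\sum_{j\ge0}w_j\,(4K)^{-j}\partial_x^{j+1}\zeta\Big)dx. \tag{13}$$

Because $\rho\rho_x=4K\sum_jw_jw_{j+1}$, we have $|\rho_x|\le4K\rho$. Also $w^2\le\rho^2$, and $|ww_j|\le\rho^2/2$ for $j\ge1$. Hence, if $\zeta$ has wavenumbers at most $2K$, Bernstein's inequality gives

$$|\ell(\zeta)|\le\Big(4K+2K+K\sum_{j\ge1}2^{-j}\Big)\|\zeta\|_1=7K\|\zeta\|_1. \tag{14}$$

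The functional $\chi\mapsto\ell(\tilde\chi)$ vanishes on constants and on wavenumbers above $K$. It is bounded by $7K\|\chi\|_1$. So $f(u)\in T_K$ and $\|f(u)\|_\infty\le7K$.

Next, $(uu_x,f(u))=\ell(\tilde uw)+\ell(\tau_x)$. By (10) and (14),
$$|\ell(\tau_x)|\le7\pi^2XY/K.$$
Leibniz's rule and $\tilde u_x=w$ give
$$(4K)^{-j}\partial_x^{j+1}(\tilde uw)=\tilde u\,\partial_xw_j+ww_j+R_j.$$
Here $R_0=0$. For $j\ge1$, the function $(4K)^jR_j$ is a sum of $2^{j+1}-2$ products $\partial_x^iw\,\partial_x^{j-i}w$, counted with multiplicity. At least one factor in each product is differentiated, so the product has $L^1$ norm at most $K^{j-1}XY$.

Insert this expansion in (13). The terms $\tilde u\,\partial_xw_j$ sum to $\tilde uw\rho_x/\rho$, which cancels the first term of (13) exactly. What remains is
$$\ell(\tilde uw)=\int_0^Lw^2\Big(1-\frac{M^2}{\rho^2}\Big)dx+\sum_{j\ge1}\int_0^L\frac{ww_j}{\rho^2}R_j\,dx.$$
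The first integral is at least $\|w\|^2-M^2L$. The sum has modulus at most
$$\frac{XY}{K}\sum_{j\ge1}(2^{-j}-4^{-j})=\frac{2XY}{3K}.$$
Now (12) follows from the last bound in (10), since $7\pi^2+\pi+\frac23<73$.

Finally, the integrand of $F$ is $\Lambda(z)=z_0\ln(\rho/M)$, where $z=(w_j)\in\ell^2$ and $\rho^2=M^2+|z|^2$. It vanishes at $z=0$ together with its gradient. Its Hessian is
$$D^2\Lambda(z)[y,y]=\frac{2y_0\,z\cdot y}{\rho^2}+z_0\Big(\frac{|y|^2}{\rho^2}-\frac{2(z\cdot y)^2}{\rho^4}\Big).$$
The modulus of this expression is at most $3|z||y|^2/\rho^2\le3|y|^2/(2M)$. For $y_j=(4K)^{-j}\partial_x^{j+1}\tilde\chi$ we have $\int|y|^2dx\le\frac{16}{15}K^2\|\chi\|^2$. This proves the last assertion. ∎

The functional $F$ controls the slope. To control the largest scales as well, we add a band-limited version of the translated gauge function of [6], [7]. Take $K=75$ and $M=8K^2$. For zero-mean $u\in L^2$, put
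$$G(u)=\max_y\big(-\partial^{-1}\tilde u\big)(y),\qquad E(u)=\tfrac12\|u\|^2+2F(u)+G(u).$$

**Lemma 2.** *For each zero-mean $u\in H^2$ there is $\phi\in T_{75}$ with $\|\phi\|_\infty\le1100$ such that, for all zero-mean $v\in L^2$,*

$$\tfrac3{10}\|v\|^2\le E(v)\le\|v\|^2+L, \tag{15}$$

$$E(v)\ge E(u)+(u+\phi,v-u)+\tfrac3{10}\|v-u\|^2, \tag{16}$$

$$Q(u,u)+(uu_x,\phi)\ge\tfrac2{75}Y^2+\frac{\|u\|^2}{2L}-2M^2L. \tag{17}$$

*Proof.* On zero-mean functions, $\partial^{-1}$ is convolution with the periodic sawtooth equal to $\frac12-x/L$ on $(0,L)$. Hence
$$-(\partial^{-1}\tilde v)(y)=(\psi_y,v),\qquad \psi_y\in T_{75},\qquad \|\psi_y\|_\infty\le\tfrac12.$$
It follows that $0\le G(v)\le\frac12L^{1/2}\|v\|$. By Lemma 1, the Hessian of $2F$ has norm at most $2/5$, and so $|2F(v)|\le\frac15\|v\|^2$. This gives (15).

Choose $y$ at which the maximum defining $G(u)$ is attained, and set $\phi=2f(u)+\psi_y$. Then $\|\phi\|_\infty\le14K+\frac12\le1100$, and
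$$G(v)\ge(\psi_y,v)=G(u)+(\psi_y,v-u).$$
The Hessian of $\frac12\|u\|^2+2F(u)$ is at least $3/5$, so (16) follows.

At the maximum point we have $\tilde u(y)=0$. Since $\partial^{-1}(uu_x)=\frac12u^2-\|u\|^2/(2L)$, (9) and (10) give
$$(uu_x,\psi_y)=\frac{\|u\|^2}{2L}-\tau(y)\ge\frac{\|u\|^2}{2L}-\frac{\pi}{150}X^2.$$
Add this to (2) and twice (12). Then (17) follows from
$$X^2+Y^2-2\cdot\tfrac{73}{75}XY\ge\tfrac2{75}(X^2+Y^2),\qquad \tfrac{\pi}{150}<\tfrac2{75}.\qquad∎$$

*Proof of Theorem 1.* Let $u\in V$, take $\phi$ from Lemma 2, and use the test function $u+P\phi\in V$.

First we estimate the effect of the projection. Put $e=\partial^{-1}(\phi-P\phi)$. Integration by parts, the inequality $X^2\le\|u\|Y$, and (6) give
$$|(uu_x,\phi-P\phi)|=|(u_x^2+uu_{xx},e)|\le2\|u\|Y\|e\|_\infty\le0.022\,\frac{\|u\|Y}{L^{1/2}}\le\frac{\|u\|^2}{4L}+\frac{Y^2}{1000}.$$
For $\chi=P\phi$ we have $\|\chi\|\le1100L^{1/2}$, $\|\chi_{xx}\|\le1100bL^{1/2}$ and $\|\chi_x\|^2\le\|\chi\|\|\chi_{xx}\|$. Therefore
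$$|(u_{xx},\chi_{xx}-\gamma\chi_x+\chi)|\le1100\big(b+|\gamma|b^{1/2}+1\big)L^{1/2}Y\le\frac{Y^2}{200}+C_1L,$$
with $C_1=C_1(b,\gamma)$. Combining these bounds with (17), and setting $C_0=C_1+2M^2$, we obtain

$$Q(u,u+P\phi)\ge\frac{Y^2}{50}+\frac{\|u\|^2}{4L}-C_0L. \tag{18}$$

Now let $u=u^n$ solve (4), and apply (16) with $v=u^{n-1}$. Since $u^n-u^{n-1}\in V$,
$$(u^n+\phi,u^n-u^{n-1})=(u^n+P\phi,u^n-u^{n-1})=-\delta_nQ(u^n,u^n+P\phi).$$
If $V\supset T_{75}$, then $P\phi=\phi$, and this identity does not require $u^{n-1}\in V$. This covers changing spaces, where $b=75^2$ serves at every step. In either case (18) gives

$$E(u^n)-E(u^{n-1})+\tfrac3{10}\|u^n-u^{n-1}\|^2+\delta_n\Big(\frac{\|u^n_{xx}\|^2}{50}+\frac{\|u^n\|^2}{4L}\Big)\le C_0L\delta_n. \tag{19}$$

Summing (19) and using (15) proves (8).

Put $E_*=4C_0L^2+L$. Since $\|u^n\|^2\ge E(u^n)-L$, inequality (19) also gives
$$E(u^n)-E_*\le\Big(1+\frac{\delta_n}{4L}\Big)^{-1}\big(E(u^{n-1})-E_*\big).$$
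We iterate this, note that $E(u^0)-E_*\le\|u^0\|^2$, and use (15). This proves (7).

For existence, let $q(u)\in V$ represent the functional $Q(u,\cdot)$ on $V$. Consider the homotopy
$$u+s\big(\delta_nq(u)-Pu^{n-1}\big)=0,\qquad0\le s\le1.$$
A solution is one step of length $s\delta_n$ from the datum $sPu^{n-1}$. By (7), all solutions lie in a ball independent of $s$. The Brouwer degree on a larger ball equals one at $s=0$, and hence also at $s=1$. So (4) has a solution.

For (5), the function $t\mapsto E(u(t))$ is locally Lipschitz. Wherever it is differentiable, (16) shows that its derivative is
$$(u+\phi,u_t)=-Q(u,u+P\phi).$$
Inequality (18) and Gronwall's lemma give the stated bounds, and hence global existence. ∎

*Proof of Theorem 2.* For $k\in(2\pi/L)\mathbf Z$ with $\xi=hk\in(-\pi,\pi]\setminus\{0\}$, put

$$s_k(x)=\sum_{m\in\mathbf Z}\hat\theta(\xi+2\pi m)\,e^{i(k+2\pi m/h)x}. \tag{20}$$

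By Poisson summation these functions span the complexification of $V_N$. Their spectra are pairwise disjoint.

(a) If $V\supset T_{75}$, then $P\phi=\phi$, and (6) holds with $b=75^2$. The Meyer function has $\hat\theta=1$ for $|\xi|\le2\pi/3$ and $\hat\theta=0$ for $|\xi|\ge4\pi/3$. So $s_k=e^{ikx}$ whenever $|hk|\le2\pi/3$. It remains to note that $75/36<2\pi/3$.

(b) For splines of order $r$, we may normalize (20) so that its coefficients are $q_m^r$, where $q_m=\xi/(\xi+2\pi m)$. The corresponding wavenumbers are $k/q_m$.

Let $|k|\le75$ and $h\le1/75$. Then $|\xi|\le1$, so $|q_m|\le1/(5|m|)$ for $m\ne0$. With $Z=\sum_mq_m^{2r}$ we have $Pe^{ikx}=s_k/Z$, and
$$\|e^{ikx}-Pe^{ikx}\|^2=L(1-Z^{-1})\le4L\,5^{-2r},$$
$$\|(Pe^{ikx})_{xx}\|^2=Lk^4Z^{-2}\sum_mq_m^{2r-4}\le2Lk^4.$$
By disjointness of the spectra, the second condition in (6) holds with $b=2\cdot75^2$. For the same reason,
$$\|\partial^{-1}(\phi-P\phi)\|_\infty\le L^{1/2}\|\phi-P\phi\|\le2L\,5^{-r}\|\phi\|_\infty.$$
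This gives the first condition, because $5^r\ge5^8L^{\ln5}\ge2\cdot10^5L^{3/2}$.

(c) Here constants depend only on $\theta$. Extend $P$ so that it fixes constants. It then acts on periodic functions by integration over $\mathbf R$ against the kernel $h^{-1}\Gamma(x/h,y/h)$, where
$$\Gamma(x,y)=\sum_j\theta(x-j)\theta(y-j).$$
This kernel reproduces polynomials of degree less than $r$, and $|\Gamma|+|\partial_x^2\Gamma|\le Ce^{-c|x-y|}$.

Subtract from $\phi$ its Taylor polynomial at $x$, of degree $r-1$ for the first bound below and of degree one for the second. With Bernstein's inequality we get
$$\|\phi-P\phi\|_\infty\le Ch^r\|\phi\|_\infty,\qquad\|(P\phi)_{xx}\|_\infty\le C\|\phi\|_\infty.$$
For any arc $J$, the function $1_J-P1_J$ is bounded by $C\exp(-c\,\mathrm{dist}(x,\partial J)/h)$, so its $L^1$ norm is at most $Ch$. Hence
$$\Big|\int_J(\phi-P\phi)\,dx\Big|=|(1_J-P1_J,\phi-P\phi)|\le Ch^{r+1}\|\phi\|_\infty.$$
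A zero-mean primitive vanishes somewhere, so the same bound holds for $\|\partial^{-1}(\phi-P\phi)\|_\infty$. Thus (6) holds once $Ch^{r+1}\le10^{-5}L^{-1/2}$. This is the stated condition on $N$.

(d) On a Meyer space, $Y\le(4\pi/3h)X$. On a spline space, $q_0=1$ and $|q_m|\le1$, so
$$\frac{\|s_k''\|^2}{\|s_k'\|^2}=k^2\,\frac{\sum_mq_m^{2r-4}}{\sum_mq_m^{2r-2}}\le k^2\sum_mq_m^2=\frac{k^2\xi^2}{4\sin^2(\xi/2)}\le\frac{\pi^4}{4h^2}.$$
In both cases $h\ge5$ implies $Y\le0.99X$. Then (2) and Poincaré's inequality give
$$\tfrac12\tfrac{d}{dt}\|u\|^2=X^2-Y^2\ge0.01\,(2\pi/L)^2\|u\|^2,$$
so every nonzero solution grows exponentially.

Finally, let $V=T_K$ with $0<K<2$. For large $L$ there is $k\in(2\pi/L)\mathbf Z$ with $K/2<k<\min(1,K)$. Its second harmonic is discarded by $P$. Therefore $e^{(k^2-k^4)t}\cos(kx+\gamma k^3t)$ is an unbounded solution of (5). ∎

These bounds give a rate for the multiscale expansion proposed in [1]. Let $P_j$ be the projector onto the Meyer space with $2^j\lceil36L\rceil$ translates, and write
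$$\Psi^V=\Psi^{slow}+\sum_{i\ge0}\Psi_i,\qquad\Psi^{slow}=P_0\Psi^V,\qquad\Psi_i=(P_{i+1}-P_i)\Psi^V.$$
The range of $P_j$ contains all wavenumbers up to $75\cdot2^j$, so $\|u-P_ju\|\le(75\cdot2^j)^{-2}Y$. If $t_n\to\infty$, then (8) yields

$$\limsup_{n\to\infty}\frac1{Lt_n}\int_0^{t_n}\Big\|\sum_{i\ge j}\Psi_i\Big\|^2dt\le C\,2^{-4j}. \tag{21}$$

The constant depends only on $b$ and $\gamma$. It is independent of the period, the data, the time steps and the finest scale kept. By (7) and (8), every steady or time-periodic pattern of the reduced system also has norm $O(L)$ and mean dissipation $O(1)$ per unit length.

Lemma 1 also explains why a fixed resolution suffices. Consider a nonzero solution of the inviscid system $u_t+P(uu_x)=0$ with $V\supset T_K$, for any $K>0$. Its norm is conserved, so $F(u)$ stays bounded and $X$ stays away from zero. Integrate (12) in time, apply the Cauchy–Schwarz inequality, and let first $t\to\infty$ and then $M\to0$. We obtain
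$$\liminf_{t\to\infty}\frac{\int_0^t\|u_{xx}\|^2\,ds}{\int_0^t\|u_x\|^2\,ds}\ge\Big(\frac K{73}\Big)^2.$$
So no truncated Burgers flow can keep its slope concentrated at wavenumbers much smaller than $K$, however long the domain is.

Several questions remain open. The critical Fourier cutoff is located only between 2 and 75. For wavelets of fixed order we have not removed the factor $L^{1/(2r+2)}$. Time bases smoother than Haar's are not covered, and uniqueness in (4) is not claimed for large steps. Our radius $O(L)$, which holds at every admissible resolution, is larger than the radius $O(L^{5/6})$ known for the undiscretized equation [12].
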